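\documentclass[a4paper,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\mathit{Var}}
\newcommand{\Voc}{\mathit{Voc}}
\newcommand{\cnf}{\mathsf{cnf}}
\newcommand{\dnf}{\mathsf{dnf}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Range-Restricted Interpolation through a One-Element Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that range-restriction carries over to first-order
Craig-Lyndon interpolants, a theorem that Wernhard obtained by transforming
clausal tableaux. Our argument does not inspect proofs. A range-restricted
formula stays true when an element that satisfies no atom is added to the
domain, and the truth of an arbitrary interpolant in the enlarged structure is
expressed by a formula with range-restricted quantifiers. This yields the first
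two parts of Wernhard's theorem as stated, including effectiveness. The third
part, on free variables, is false as stated. We give a counterexample, determine
exactly when its conclusion holds, and show that it does hold for the
reformulation of range-restricted queries.
\end{abstract}

\section{Introduction}

We derive range-restricted interpolation from ordinary Craig-Lyndon
interpolation by rewriting the interpolant. The question comes from query
reformulation, where an interpolant serves as a version of a query in a
permitted vocabulary \cite{benedikt:book,benedikt:survey}. To be evaluated on a
database, it should draw the values of its variables from the stored relations.
Range-restriction in the sense of Van Gelder and Topor \cite{vgt} is a
syntactic guarantee of this.

The main theorem of Wernhard \cite[Sect.~3.3]{cw:rr} lists three situations in
which range-restricted inputs have a range-restricted interpolant. Its proof
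converts a closed clausal tableau to a special \emph{hyper} form, shows that the
conversion terminates, establishes three invariants of the converted tableau,
and follows them through the lifting of ground terms to quantified variables.

None of these steps is needed here. Let $\M^*$ be the structure $\M$ with one
more element, on which all atoms are false. Range-restricted formulas are
preserved from $\M$ to $\M^*$. For any formula $H$, a two-line recursion gives a
formula $H^*$ with range-restricted quantifiers that holds in $\M$ iff $H$ holds
in $\M^*$. Hence, if $H$ is an interpolant of $F$ and $G$, where $F$ and
$\lnot G$ are range-restricted, then so is $H^*$. The extension and the shape of
the recursion are adapted from work on domain independence
\cite{dipaola,vgt,raszyk}. The only theorem we import is plain Craig-Lyndon
interpolation, on which \cite{cw:rr} also builds.

We obtain the first two parts of Wernhard's theorem in full. The third cannot be
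proven, because it has a quantifier-free counterexample. We prove a corrected
version whose additional condition is both necessary and sufficient.

\paragraph{Structure of the Paper.}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-rr} contains the
theorem, the counterexample and the proof. In Sect.~\ref{sec-query} we verify
the additional condition for query reformulation.
Section~\ref{sec-conclusion} compares our argument with earlier work.

\section{Notation and Preliminaries}
\label{sec-prelim}

\subsection{Notation}

We work in first-order logic with function symbols and the truth values
$\top,\bot$. As in \cite{cw:rr}, equality has no built-in meaning. Domains are
nonempty, and a structure $\M$ is not distinguished notationally from its
domain. We write $\M,\alpha\models F$ if $F$ is true in $\M$ under the
assignment $\alpha$, and $\alpha[v\mapsto d]$ for $\alpha$ changed to give $v$
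the value~$d$. The set of free variables of $F$ is $\Var(F)$. The set $\Voc(F)$
consists of the function symbols of $F$, constants included, and of the pairs
$\langle p,+\rangle$ and $\langle p,-\rangle$ for the predicates $p$ that occur
in $F$ positively and negatively, respectively.

\subsection{Craig-Lyndon Interpolation}
\label{sec-craig}

By an \emph{interpolant} of $F$ and $G$ we always mean a Craig-Lyndon
interpolant, that is, a formula $H$ with $F\models H\models G$,
\[
\Voc(H)\subseteq\Voc(F)\cap\Voc(G)\quad\text{and}\quad
\Var(H)\subseteq\Var(F)\cap\Var(G).
\]
We use the interpolation theorem \cite{craig,lyndon} in the form given in
\cite{cw:ipol}: \emph{if $F\models G$, then $F$ and $G$ have an interpolant, and
one can be computed from any clausal tableau proof of $F\models G$.} How it is
computed plays no role.

\section{Interpolation and Range-Restriction}
\label{sec-rr}

\subsection{CNF and DNF}
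\label{sec-cnf}

To obtain $\cnf(F)$ and $\dnf(F)$, push negations to the atoms, rename bound
variables apart, move the quantifiers to the front, and multiply out the matrix.
The \emph{clauses} of $\cnf(F)$ can thus be computed by ignoring the
quantifiers. A literal is its own only clause, $\top$ has no clause, and $\bot$
has the empty one. The clauses of $A\land B$ are those of $A$ and those of $B$.
The clauses of $A\lor B$ are the unions of a clause of $A$ with a clause of $B$.
The \emph{conjunctive clauses} of $\dnf(F)$ are computed dually. A bound
variable is \emph{universal} or \emph{existential} according to its quantifier
in the prefix.

Some latitude in these normal forms is allowed in \cite{cw:rr}. For the inputs
of Theorem~\ref{thm-main}, any equivalent prenex CNF would do. For its outputs
we check all clauses of the fully multiplied-out forms, so repeated literals and
tautologous or subsumed clauses may be deleted as well.

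\subsection{Notions of Range-Restriction}

\begin{definition}[\cite{vgt,cw:rr}]
A formula $F$ is \emph{U-range-restricted} if it satisfies condition
\textup{(U)} below, and \emph{VGT-range-restricted} if it satisfies all three
conditions.
\begin{description}
\item[\textup{(U)}] A universal variable that occurs in a clause of $\cnf(F)$
occurs in a negative literal of that clause.
\item[\textup{(E)}] An existential variable that occurs in a conjunctive clause
of $\dnf(F)$ occurs in a positive literal of that conjunctive clause.
\item[\textup{(X)}] Each free variable of $F$ occurs in a positive literal of
each conjunctive clause of $\dnf(F)$.
\end{description}
\end{definition}
Conditions (U) and (E) are inherited by a conjunction from its conjuncts.

\begin{definition}
A \emph{guard} for a variable $x$ is a finite, possibly empty, disjunction of
formulas $\exists\bar y\,a$, where $a$ is an atom that contains $x$ and $\bar y$
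lists all other variables of $a$.
\end{definition}

\subsection{Results on Range-Restricted Interpolation}

For formulas $F,G$ with $\Var(F)=\Var(G)=\X$ we consider the following
conditions. The first three are those of \cite{cw:rr}.
\begin{enumerate}
\item[(1)] Each clause of $\cnf(F)$ has a positive literal.
\item[(2)] Each clause of $\cnf(\lnot G)$ without a positive literal contains
all members of~$\X$.
\item[(3)] A member of $\X$ that occurs in a clause of $\cnf(\lnot G)$ occurs in
a negative literal of that clause.
\item[(4)] For each $x\in\X$ there is a guard $\delta_x$ for $x$ such that
$F\models\delta_x$ and $\Voc(\delta_x)\subseteq\Voc(F)\cap\Voc(G)$.
\end{enumerate}

\begin{theorem}[Interpolation and Range-Restriction]
\label{thm-main}
Suppose that $F\models G$.
\begin{enumerate}
\item[\textup{(i)}] If $F$ is U-range-restricted, then $F$ and $G$ have a
U-range-restricted interpolant.
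\item[\textup{(ii)}] If $F$ and $\lnot G$ are U-range-restricted sentences, then
$F$ and $G$ have a VGT-range-restricted interpolant.
\item[\textup{(iii)}] Let $F$ and $\lnot G$ be U-range-restricted, with
$\Var(F)=\Var(G)=\X$. If \textup{(4)} holds, then $F$ and $G$ have a
VGT-range-restricted interpolant. Conversely, if \textup{(1)--(3)} hold and such
an interpolant exists, then \textup{(4)} holds.
\end{enumerate}
In each case the interpolant can be computed from $F$, $G$ and an arbitrary
interpolant of them, and hence from a clausal tableau proof of $F\models G$.
\end{theorem}

Parts (i) and (ii) are as in \cite{cw:rr}. The third part there asserts that
(1)--(3) suffice in place of (4). They do not.

\begin{example}
\label{ex-counter}
Let $F=G=\lnot\mathsf{q}(\mathsf{a})\lor\mathsf{p}(x)$. This formula is the only
clause of $\cnf(F)$, and the clauses of $\cnf(\lnot G)$ are
$\mathsf{q}(\mathsf{a})$ and $\lnot\mathsf{p}(x)$. So $F$ and $\lnot G$ are
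U-range-restricted and (1)--(3) hold for $\X=\{x\}$. Any interpolant $R$ is
equivalent to $F$. The truth of $F$ can depend on the value of $x$, so $x$ is
free in $R$. If $R$ satisfied (X), each conjunctive clause of $\dnf(R)$ would
have a positive literal, and $R$ would be false when all predicates are empty.
But $F$ is true then.
\end{example}
The gap in \cite[App.~A]{cw:rr} is that an invariant claimed only for inner
nodes is used as induction hypothesis for all children of a node, including
leaves. In the example it fails at the leaf $\lnot\mathsf{q}(\mathsf{a})$.

\subsection{Proving Range-Restricted Interpolation -- The Extra Element}
\label{sec-proof}

Let $\M^*$ extend the structure $\M$ by a new element $*$. On tuples that
contain $*$, all functions return $*$ and all predicates are false. Thus an atom
is false in $\M^*$ if one of its variables has the value $*$, and otherwise it
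has the same truth value as in $\M$.

\begin{lemma}
\label{lem-preserve}
If $F$ is U-range-restricted and $\M,\alpha\models F$, then
$\M^*,\alpha\models F$.
\end{lemma}
\begin{proof}
Choose Skolem functions that witness the truth of $\cnf(F)$ in $\M$ under
$\alpha$. Fix $d\in\M$ and extend these functions to $\M^*$ by reading each
argument $*$ as $d$. Their values stay in $\M$. Now give the universal variables
any values in $\M^*$, and consider a clause. If one of its variables has the
value $*$, this variable is universal, and by (U) the clause has a true negative
literal. Otherwise its variables keep their values when each $*$ is changed to
$d$, and for those values the clause is true in $\M$, hence in $\M^*$. \qed
\end{proof}

Fix a prenex formula $H$ whose quantifiers bind distinct variables and whose
matrix is in negation normal form. We read off two guards from $H$. For each
positive literal $a$ of $H$ and each variable $z$ of $a$, quantify the other
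variables of $a$ existentially, using fresh names, and then rename $z$ to $v$.
Let $\gamma^+(v)$ be the disjunction of the resulting formulas. Define
$\gamma^-(v)$ in the same way from the atoms of the negative literals of $H$.
For $d\in\M$, the statements $\gamma^+(d)$ and $\gamma^-(d)$ are always
evaluated in $\M$.

An \emph{$H$-formula} is a final segment of the prefix of $H$, followed by a
matrix built from $\top$, $\bot$ and literals of $H$ with $\land$ and $\lor$.
Given an $H$-formula $A$, a variable $v$ and an assignment $\alpha$ into $\M^*$,
we abbreviate $\M^*,\alpha[v\mapsto e]\models A$ by $A[e]$. Elements outside a
guard can be compared with $*$.

\begin{lemma}
\label{lem-exchange}
Let $A$ be an $H$-formula and let $d\in\M$.
\begin{enumerate}
\item[\textup{(i)}] If $\gamma^+(d)$ is false, then $A[d]$ implies $A[*]$.
\item[\textup{(ii)}] If $\gamma^-(d)$ is false, then $A[*]$ implies $A[d]$.
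\end{enumerate}
\end{lemma}
\begin{proof}
Such implications, taken for all $\alpha$, are preserved by $\land$, $\lor$,
$\forall$ and $\exists$. So let $A$ be a literal of $H$ that contains $v$. Its
atom is false when $v$ has the value~$*$. This settles (i) for negative and (ii)
for positive literals. In the other two cases the atom is also false when $v$
has the value $d$: either another of its variables has the value $*$, or all
have values in $\M$ and the corresponding disjunct of the guard is false. \qed
\end{proof}

For $v$ not bound in $A$, let $A_v$ be the $H$-formula obtained from $A$ by
replacing the positive literals that contain $v$ with $\bot$ and the negative
ones with~$\top$. Then $\M^*,\alpha\models A_v$ iff $A[*]$. By recursion on the
length of the prefix, define $A^*=A$ for quantifier-free $A$, and
\begin{align*}
(\forall v\,A)^* &= (A_v)^*\land\forall v\,(\lnot\gamma^-(v)\lor A^*),\\
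(\exists v\,A)^* &= (A_v)^*\lor\exists v\,(\gamma^+(v)\land A^*).
\end{align*}

\begin{lemma}
\label{lem-translate}
For all $H$-formulas $A$ and assignments $\alpha$ into $\M$, we have
$\M,\alpha\models A^*$ iff $\M^*,\alpha\models A$.
\end{lemma}
\begin{proof}
By induction on the length of the prefix. The quantifier-free case is clear. By
the induction hypothesis, $(\forall v\,A)^*$ is true in $\M$ iff $A[*]$ holds
and $A[d]$ holds for all $d\in\M$ with $\gamma^-(d)$. By
Lemma~\ref{lem-exchange}(ii), $A[*]$ implies $A[d]$ for the remaining $d$, so
this says that $\forall v\,A$ is true in $\M^*$. Likewise, $(\exists v\,A)^*$ is
true in $\M$ iff $A[*]$ holds or $A[d]$ holds for some $d\in\M$ with
$\gamma^+(d)$. By Lemma~\ref{lem-exchange}(i), any other witness can be replaced
by $*$, so this says that $\exists v\,A$ is true in~$\M^*$. \qed
\end{proof}

For part (i) of the theorem we also need the formula $H^\forall$, obtained from
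$H$ by replacing each subformula $\forall v\,B$ with
$\forall v\,(\lnot\gamma^-(v)\lor B)$. Clearly $H\models H^\forall$.

\begin{lemma}
\label{lem-syntax}
The formula $H^*$ satisfies \textup{(U)} and \textup{(E)}, and $H^\forall$
satisfies \textup{(U)}. Their vocabularies and free variables are included in
those of $H$.
\end{lemma}
\begin{proof}
Rename bound variables apart and consider a universal variable $v$ of either
formula. If it is bound inside a negated guard, it occurs only in negative
literals. Otherwise all its occurrences lie in one subformula
$\lnot\gamma^-(v)\lor B$. Each clause of $\lnot\gamma^-(v)$ is a negative
literal that contains $v$, so each clause of this subformula has such a literal.
By the rules of Sect.~\ref{sec-cnf}, a clause of the whole formula that takes a
literal from a subformula includes an entire clause of that subformula. This
proves (U). The proof of (E) is dual, with $\gamma^+(v)\land B$. For the last
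claim, note that $\gamma^+(v)$ and $\lnot\gamma^-(v)$ have their vocabulary,
with polarities, in $\Voc(H)$ and have no free variable except $v$, and that $v$
is not free in $A_v$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm-main}]
Let $H$ be any interpolant of $F$ and $G$, brought into the prenex form above.
In all three parts $F\models H^*$. Indeed, by Lemmas~\ref{lem-preserve}
and~\ref{lem-translate},
\[
\M,\alpha\models F\;\Rightarrow\;\M^*,\alpha\models F\;\Rightarrow\;
\M^*,\alpha\models H\;\Rightarrow\;\M,\alpha\models H^*.
\]
If $\lnot G$ is U-range-restricted, the same chain for $\lnot G$ and $\lnot H$
gives $H^*\models G$. For the formulas chosen below, the conditions on
vocabulary and free variables follow from Lemma~\ref{lem-syntax} and, in
part~(iii), from~(4).

(i) Take $H^*\land H^\forall$. It is U-range-restricted by
Lemma~\ref{lem-syntax}, and $F$ entails it. We show that it entails $H$, and
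hence $G$. Let $\M,\alpha\models H^*\land H^\forall$. If $\gamma^-(d)$ holds for
all $d\in\M$, then $H^\forall$ and $H$ agree in $\M$ and we are done. Otherwise
fix $d$ with $\gamma^-(d)$ false. Every $H$-formula that is true in $\M^*$ under
an assignment into $\M$ is then true in $\M$. This follows by induction on the
prefix, since Lemma~\ref{lem-exchange}(ii) allows us to replace an existential
witness $*$ by $d$. By Lemma~\ref{lem-translate} it applies to $H$ and $\alpha$.

(ii) Take $H^*$. It satisfies (U) and (E) by Lemma~\ref{lem-syntax}, and (X) is
vacuous for sentences.

(iii) Assume (4) and take $H^*\land\bigwedge_{x\in\X}\delta_x$. This is an
interpolant. A guard has only positive literals and existential quantifiers, so
(U) and (E) persist. Each conjunctive clause contains an atom of each
$\delta_x$, which gives (X).

For the converse, assume (1)--(3). Let $\I$ be the one-element structure in
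which all atoms are true, and let $\iota$ be the assignment into it. By (1) and
Lemma~\ref{lem-preserve} we have $\I^*,\iota\models F$. On the other hand,
\begin{equation}
\I^*,\iota[x\mapsto *]\models\lnot G\quad\text{for each }x\in\X.\tag{$\dagger$}
\end{equation}
To see this, give all existential variables of $\cnf(\lnot G)$ the value in
$\I$. A clause with a variable of value $*$ is true by (U) or (3). Any other
clause lacks $x$, so by (2) it has a positive literal, which is true. Hence each
$x\in\X$ is free in every interpolant $R$. If $R$ satisfies (X), pick a positive
literal with $x$ from each conjunctive clause of $\dnf(R)$ and quantify its
other variables existentially. The disjunction of these formulas is a guard that
is entailed by $R$, hence by $F$, and has its vocabulary in $\Voc(R)$. This
is~(4).

Finally, $H^*$ and $H^\forall$ are computable from $H$. If the guards in (4) are
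not supplied, they are found by enumerating guards $\delta$ over the shared
vocabulary together with proofs of $F\models\delta$. \qed
\end{proof}

\begin{example}
For $F=\mathsf{s}\land\mathsf{q}(\mathsf{a})$ and
$G=\mathsf{s}\lor\mathsf{q}(\mathsf{b})$, the interpolant
$H=\forall v\,(\mathsf{s}\lor\mathsf{q}(v))$ violates (U). Here $\gamma^-$ is
the empty disjunction. Guarding the quantifier alone gives the valid formula
$H^\forall$, which does not entail $G$, whereas $H^*$ simplifies to the
interpolant $\mathsf{s}$.
\end{example}

\section{Query Reformulation}
\label{sec-query}

The third part of the theorem in \cite{cw:rr} was designed for query
reformulation. We show that this application survives, even without (1)--(3),
provided that the query itself is VGT-range-restricted. We also show that the
original assertion is correct for interpolants without negative literals. In
both cases the guards can be read off from $H$, so no search is needed.

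\begin{proposition}
\label{prop-query}
Let $H$ be an interpolant of $F$ and $G$, in prenex form as in
Sect.~\ref{sec-proof}, and let $\Var(F)=\Var(G)=\X$. In each of the following
cases, $H^*\land\bigwedge_{x\in\X}\gamma^+(x)$ is a VGT-range-restricted
interpolant of $F$ and $G$.
\begin{enumerate}
\item[\textup{(i)}] $F=K\land Q$ and $G=\lnot K'\lor Q'$, where $K$ is a
U-range-restricted sentence, $Q$ is VGT-range-restricted, and $K',Q'$ arise from
$K,Q$ by replacing some symbols with fresh primed copies.
\item[\textup{(ii)}] $F$ and $\lnot G$ are U-range-restricted,
\textup{(1)--(3)} hold, and $H$ has no negative literal. The last requirement is
automatic if no predicate occurs negatively in both $F$ and $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), too, $F$ and $\lnot G$ are U-range-restricted, because (E) for $Q'$
is (U) for $\lnot Q'$. By the proof of Theorem~\ref{thm-main}(iii) it thus
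suffices to show $F\models\gamma^+(x)$ for each $x\in\X$. Suppose that
$\M,\alpha\models F$ and $\gamma^+(\alpha(x))$ is false. Then
$\M^*,\alpha\models F$ by Lemma~\ref{lem-preserve}, so $\M^*,\alpha\models H$,
and Lemma~\ref{lem-exchange}(i) gives
\[
\M^*,\alpha[x\mapsto *]\models H.
\]

(i) Primed symbols occur neither in $F$ nor in $H$, so we may assume that $\M$
interprets them like their originals. Then $\M^*$ satisfies the sentence $K'$.
Since $H\models G$, it satisfies $Q'$, and hence $Q$, under
$\alpha[x\mapsto *]$. But by (X) each conjunctive clause of $\dnf(Q)$ is false
when $x$ has the value $*$, a contradiction.

(ii) Collapsing $\M$ to one element is a surjective homomorphism from $\M^*$ to
$\I^*$, and such maps preserve formulas without negation. So
$\I^*,\iota[x\mapsto *]\models H$, which contradicts $(\dagger)$. \qed
\end{proof}

Condition (X) on the query cannot be omitted in case (i), as
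Example~\ref{ex-counter} shows with $K=\top$.

\section{Conclusion}
\label{sec-conclusion}

The formulation of Theorem~\ref{thm-main}, apart from condition (4), is due to
Wernhard \cite{cw:rr}, and we know of no earlier proof other than his. Our tools
come from the study of domain independence. Testing a formula against a single
extra element underlies the notion of a \emph{definite} formula, which goes back
to Kuhns and Di Paola \cite{dipaola}. Van Gelder and Topor \cite{vgt} split a
quantifier into a guarded part and a remainder in which atoms are set to false.
Raszyk, Basin, Krsti\'c and Traytel \cite{raszyk}, building also on Hull and Su
\cite{hullsu}, extend this to arbitrary relational queries over an infinite
domain. The recursion for $H^*$ is a variant of their step. It has a separate
guard for each polarity, admits function symbols, and describes $\M^*$ exactly
for every $\M$. Our contribution is to observe that this step can be applied to
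an arbitrary interpolant, and that adding $H^\forall$ handles the case where
only $F$ is restricted.

Franconi, Kerhet and Ngo \cite{franconi} obtain safe-range reformulations from
ordinary interpolants in a relational setting. Conjoining guards for the free
variables, as in Proposition~\ref{prop-query}, follows their use of an
active-domain predicate. Otto \cite{otto} proved interpolation for formulas with
relativized quantifiers, and effective versions are developed in
\cite{benedikt:book}; see \cite{benedikt:survey} for a recent survey. We do not
use these results.

In parts (i) and (ii), range-restriction of the inputs enters only through
Lemma~\ref{lem-preserve}. Taking $F=G$ therefore shows that a formula is
equivalent to a U-range-restricted one iff it is preserved from $\M$ to $\M^*$.
Likewise, a sentence is equivalent to a VGT-range-restricted one iff it always
has the same truth value in $\M$ and $\M^*$.

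If $H$ has $n$ quantifiers, the size of $H^*$ is at most $2^n$ times a
polynomial in the size of $H$. The tableau conversion of \cite{cw:rr} is not
polynomial either, and we have not compared the two in practice. The separate
results of \cite{cw:rr} on Horn interpolants are not treated here, as the
recursion for $H^*$ need not preserve the Horn property.

\end{document}
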